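\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rmk}[defi]{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\e{\varepsilon}
\def\X{{\mathcal X}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cJ{{\mathcal J}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\dive{\mathop{\rm div}\nolimits}
\def\app{{\rm app}}

\begin{document}

\title[Large solutions to the Navier-Stokes-Fourier equations]{Global solutions of large amplitude to the Navier-Stokes-Fourier equations in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Compressible Navier-Stokes equations; heat conduction; large data; wave trains}

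\begin{abstract}
The equations of a viscous, heat-conducting ideal gas with arbitrary constant coefficients are considered in the whole space. The initial data are slowly modulated wave trains, with curved fronts and arbitrary amplitude, oscillating about a constant state. In two dimensions they are shown always to generate a global smooth solution. In three dimensions the solutions are global and uniformly bounded if and only if an explicit datum generates a global solution of the incompressible Navier-Stokes equations, and this is verified for several families with no restriction on the amplitude. The wave train first relaxes along one-dimensional solutions, and leaves behind a slow flow which is not small in any critical norm.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

A viscous, heat-conducting ideal gas filling $\R^d$, $d\in\{2,3\}$, is governed by the system
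$$
{\rm(NSF)}\quad\left\{
\begin{array}{l}
\partial_t\rho+\dive(\rho u)=0\\
\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla P=\dive\mathbb S\\
\partial_tE+\dive\big((E+P)u\big)=\dive(\mathbb Su)+\kappa\Delta\theta\,.
\end{array}\right.
$$
Here $\rho$, $u$ and $\theta$ denote the density, the velocity and the temperature, and
$$
P=\rho\theta\,,\quad E=\rho\Big(c_v\theta+\frac{|u|^2}2\Big)\,,\quad \mathbb S=\mu(\nabla u+\nabla u^T)+\lambda\dive u\,{\rm Id}\,.
$$
The coefficients are constants subject only to $\mu,\kappa,c_v>0$ and $2\mu+d\lambda\geq0$. The conserved quantities $U=(\rho,m,E)$, where $m=\rho u$, range over the convex set
$$
\cU:=\big\{\rho>0\,,\ 2\rho E>|m|^2\big\}\,.
$$
At infinity the gas is in the state $\bar U=(1,0,c_v)$. Any constant state can be brought to this form by a Galilean transformation and a change of units.

\medskip

We are concerned with the existence of global smooth solutions far from equilibrium, and we begin with what is known. In one space dimension there is no restriction on the size of the data, by a theorem of A. Kazhikhov and V. Shelukhin~\cite{ks}. In higher dimension the first global result, for small perturbations of $\bar U$ in $H^3$, was obtained by A. Matsumura and T. Nishida~\cite{mn}. It was extended to critical Besov spaces by R. Danchin~\cite{d01}. Large oscillations are allowed by X. Huang and J. Li~\cite{hl} provided the energy is small, and in~\cite{scal} under a scaling invariant condition. H. Wen and C. Zhu~\cite{wz} treat some classes of large data with vacuum at infinity. Other results obtain large data from a special feature of the model, such as an adiabatic exponent close to~1~\cite{nish} or, in two dimensions, a density-dependent bulk viscosity~\cite{ls}. The stability of a given large solution is studied in~\cite{hhw}. A theorem covering all data is hardly to be expected, since the three-dimensional barotropic system has imploding solutions~\cite{mrrs}.

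For the incompressible equations
$$
{\rm(NS)}\qquad \partial_\tau v+\PP\dive(v\otimes v)-\mu\Delta v=0\,,\qquad v_{|\tau=0}=v_0\,,
$$
where $\PP$ is the Leray projector, J.-Y. Chemin and I. Gallagher~\cite{cg} built large global solutions by slowly modulating two-dimensional ones. For (NSF) with constant coefficients, the only large data theory available is the one-dimensional one. The question we address is whether (NSF), with fixed coefficients, has global smooth solutions on $\R^d$ without symmetry, whose energy and whose variations of density, velocity and temperature are all arbitrarily large. We give a positive answer with the following data. We set $\T=\R/\Z$, and $\langle\cdot\rangle$ is the mean over $y\in\T$.

\begin{defi}[Wave trains]\label{defwave}
A wave train is a triple $(\phi,V_0,M_0)$ of smooth functions
$$
\phi:\R^d\to\R\,,\qquad V_0:\T\times\R^d\to\cU\,,\qquad M_0=(r_0,m_0,e_0):\R^d\to\R^{d+2}
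$$
such that $\langle V_0(\cdot,X)\rangle=\bar U$ for all $X$, and such that for some compact set $K$ one has $k:=\nabla\phi\neq0$ on $K$, while $V_0(\cdot,X)=\bar U$ and $M_0(X)=0$ for $X\notin K$. The associated initial data are
\begin{equation}\label{data}
U_0^\e(x):=V_0\Big(\frac{\phi(\e x)}\e\,,\e x\Big)+\e M_0(\e x)\,.
\end{equation}
\end{defi}

The main case is $M_0=0$. Summing over repeated indices, (NSF) has the form
\begin{equation}\label{cons}
\partial_tU+\partial_j\big(F^j(U)-B^{jl}(U)\partial_lU\big)=0\,,
\end{equation}
where $F^j$ and $B^{jl}$ are analytic on $\cU$, and we normalise $F^j(\bar U)=0$. For each $X$, let $V(t,y,X)$ be the planar flow which solves
$$
{\rm(1D)}_X\qquad\partial_tV+k_j\partial_y\big(F^j(V)-k_lB^{jl}(V)\partial_yV\big)=0\,,\qquad V_{|t=0}=V_0(\cdot,X)\,.
$$
We prove in Section~\ref{seclayer} that $V$ is global and tends to $\bar U$ exponentially fast, together with its derivatives. If $\rho_V$ and $u_V$ are its density and velocity, we may therefore define
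\begin{equation}\label{defv0}
\Sigma(X):=\int_0^\infty\langle\rho_Vu_V\otimes u_V\rangle(t,X)\,dt\qquad\mbox{and}\qquad v_0:=\PP(m_0-\dive\Sigma)\,.
\end{equation}
The tensor $\Sigma$ is smooth and supported in $K$, so $v_0$ lies in every space $H^s$. We call $v$ the smooth solution of (NS) with datum $v_0$, and $T_*\in(0,\infty]$ its life span. Our result is the following.

\begin{thm}\label{main}
Let $(\phi,V_0,M_0)$ be a wave train. For small $\e$, let $U^\e=(\rho^\e,m^\e,E^\e)$ be the unique smooth solution of {\rm(NSF)} with data~\eqref{data}, and let $T^\e$ be its life span.

{\rm(i)} If $T_*=\infty$, then $T^\e=\infty$ for $\e$ small enough, and $U^\e-\bar U$ belongs to $C(\R^+;H^s)$ for all $s$. Uniformly in $\e$, the solution stays in a compact subset of $\cU$ and $U^\e-\bar U$ is bounded in $L^2(\R^+;L^\infty)$. Moreover, for some $t_\e=O(|\log\e|)$,
\begin{equation}\label{stream}
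\lim_{\e\to0}\int_0^\infty\big\|\PP m^\e(t_\e+t)-\e v(\e^2t,\e\,\cdot)\big\|_{L^\infty}^2\,dt=0\,.
\end{equation}

{\rm(ii)} If $T_*<\infty$, then $\displaystyle\int_0^{T^\e}\|m^\e(t)\|^2_{L^\infty}\,dt\to\infty$ as $\e\to0$.
\end{thm}

The simplest wave trains are obtained from a smooth profile $V_*:\T\to\cU$ of mean $\bar U$ and an envelope $\alpha\in C_c^\infty(\R^d;[0,1])$:
\begin{equation}\label{simple}
U_0^\e(x)=\bar U+\alpha(\e x)\big(V_*(x_d)-\bar U\big)\,.
\end{equation}

\begin{cor}\label{cor}
The solution is global for small $\e$ in each of the following cases:
\begin{itemize}
\item[(a)] $d=2$, for every wave train;
\item[(b)] $d=3$, for every $\phi$ and $V_0$, if $m_0=\dive\Sigma$;
\item[(c)] $d=3$, for the data~\eqref{simple}, if the velocity of $V_*$ is vertical and $\alpha$ is invariant under rotations about the vertical axis;
\item[(d)] $d=3$, for the data~\eqref{simple} with any $V_*$, if $\|\nabla\alpha\|_{L^3}$ is smaller than a positive constant depending only on $V_*$ and on the coefficients.
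\end{itemize}
\end{cor}

\begin{rmk}
Up to the normalisation of its mean, $V_*$ is any smooth periodic state with positive density and temperature. The contrasts of density and temperature, the Mach number and the Reynolds number are thus arbitrary, and $\|U_0^\e-\bar U\|_{L^2}^2$ is of order $\e^{-d}$. Case {\rm(d)} does not restrict the amplitude either, since logarithmic cut-offs are equal to~$1$ on the unit ball and have arbitrarily small gradient in $L^3(\R^3)$. Consequently every smooth planar state coincides, on any prescribed ball, with a compactly supported perturbation of a constant state which generates a global smooth solution.
\end{rmk}

\begin{rmk}
The norm of $\e v(\e^2t,\e x)$ in $L^2(\R^+;L^\infty)$ does not depend on $\e$. Hence~\eqref{stream} says that the damping of the wave train sets up a fully nonlinear incompressible flow. This is a large amplitude version of acoustic streaming~\cite{li}. The creation of a slow flow by decaying oscillations is also the mechanism of~\cite{bp} for {\rm(NS)}.
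\end{rmk}

\begin{rmk}
The theorem concerns a class of large data, and nothing is claimed when the means $\langle V_0\rangle$ vary with $X$. In dimension three we do not prove that every wave train gives a global solution. By {\rm(ii)}, and since $m_0$ is arbitrary, doing so with uniform bounds would imply global regularity for {\rm(NS)} with arbitrary smooth, compactly supported data.
\end{rmk}

The proof distinguishes two periods. Up to a time of order $|\log\e|$ the solution is compared, in the manner of~\cite{cg}, with the family of lower dimensional flows ${\rm(1D)}_X$, supplemented by correctors. At the end of that period it is close to $\bar U+\e M(\e x)$ for a fixed profile $M$, which is a large, ill-prepared datum for the low Mach number limit. Global results for such data are known in the barotropic case~\cite{d02,fu}, and for (NSF) with small data~\cite{dh}. We give a direct argument for (NSF) with large data. It combines the filtering method of S. Schochet~\cite{sc} with estimates in the Wiener algebra, of the type used by Z. Lei and F. Lin~\cite{ll}.

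\medskip

Section~\ref{secproof} derives the theorem from three lemmas and proves the two which concern the second period. The first period is the subject of Section~\ref{seclayer}. The Appendix collects the local theory, some product estimates and the properties of the linearised semigroup.

\medskip

The letters $C$ and $c$ stand for positive constants which may depend on the coefficients and on the wave train, but not on $\e$. The $L^2$ norm is written $\|\cdot\|$. The Wiener algebra $\X$ carries the norm $\|f\|_\X:=(2\pi)^{-d}\|\widehat f\|_{L^1}$, which controls $\|f\|_{L^\infty}$, and $L^r_T\X:=L^r(0,T;\X)$. We also use the unknowns $Y=Y(U)=(a,u,\vartheta):=(\rho-1,u,\theta-1)$. With $\mathcal Lu:=\mu\Delta u+(\mu+\lambda)\nabla\dive u$, they satisfy
\begin{equation}\label{prim}
\left\{\begin{array}{l}
\partial_ta+u\cdot\nabla a+\rho\dive u=0\\
\partial_tu+u\cdot\nabla u+\rho^{-1}\theta\nabla a+\nabla\vartheta=\rho^{-1}\mathcal Lu\\
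c_v(\partial_t\vartheta+u\cdot\nabla\vartheta)+\theta\dive u=\rho^{-1}(\kappa\Delta\vartheta+\mathbb S:\nabla u)\,.
\end{array}\right.
\end{equation}

\section{Proof of the theorem}\label{secproof}

\subsection{Main steps of the proof}

The first lemma, proved in Section~\ref{seclayer}, describes the relaxation of the wave train.

\begin{lem}\label{lemlayer}
There exist $A>0$ and $M\in C_c^\infty(\R^d;\R^{d+2})$, whose momentum component $M^m$ satisfies $\PP M^m=v_0$, such that the following holds with $t_\e:=A|\log\e|$. For small $\e$ one has $T^\e>t_\e$. On $[0,t_\e]$ the solution stays in a fixed compact subset of $\cU$ and satisfies $\|U^\e(t)-\bar U\|_{L^\infty}\leq C(e^{-ct}+\e)$. Finally
$$
\lim_{\e\to0}\big\|U^\e(t_\e)-\bar U-\e M(\e\,\cdot)\big\|_{H^3}=0\,.
$$
\end{lem}

Set $W(t):=U^\e(t_\e+t)-\bar U$. By~\eqref{cons},
$$
\partial_tW=L(D)W-\partial_j\cN^j\,,\qquad L(\xi):=-i{\sf A}(\xi)-{\sf B}(\xi)\,,
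$$
where ${\sf A}(\xi):=\xi_j\,dF^j(\bar U)$, ${\sf B}(\xi):=\xi_j\xi_lB^{jl}(\bar U)$ and
$$
\cN^j:=F^j(\bar U+W)-dF^j(\bar U)W-\big(B^{jl}(\bar U+W)-B^{jl}(\bar U)\big)\partial_lW\,.
$$
Let $Q^j:=\frac12d^2F^j(\bar U)$. Expanding in power series in the algebra $\X$, we see that if $\|W\|_\X$ is small enough then
\begin{equation}\label{cubic}
\|\cN^j-Q^j(W,W)\|_\X\leq C\|W\|_\X\big(\|W\|_\X^2+\|\nabla W\|_\X\big)\,.
\end{equation}
We introduce the low frequency operators
$$
S(t):={\bf 1}_{|D|\leq1}e^{tL(D)}\,,\qquad\cJ(f,g)(t):=-\int_0^tS(t-s)\,\partial_jQ^j(f,g)(s)\,ds\,.
$$
From now on $T=\infty$ if $T_*=\infty$, and otherwise $T$ is any fixed time less than $T_*$. The next two lemmas are proved in Paragraphs~\ref{parhigh} and~\ref{parapp}.

\begin{lem}\label{lemhigh}
There exist $\delta_0>0$ and $C$ such that any smooth solution of~\eqref{prim} with $\|Y\|_{W^{1,\infty}}\leq\delta_0$ on $[0,t]$ satisfies
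$$
\|\nabla^2Y(t)\|_{H^1}^2+\int_0^t\|\nabla^3Y\|^2\,ds\leq C\|\nabla^2Y(0)\|^2_{H^1}\exp\Big(C\int_0^t\|Y\|_{L^\infty}^2\,ds\Big)\,.
$$
\end{lem}

\begin{lem}\label{lemapp}
There is a family $(w_\e)$, bounded in $L^2_T\X$, such that the function $W_\app(t,x):=\e w_\e(\e^2t,\e x)$ satisfies
$$
\lim_{\e\to0}\big\|W_\app-S(t)[\e M(\e\,\cdot)]-\cJ(W_\app,W_\app)\big\|_{L^2_{T/\e^2}\X}=0\,.
$$
The momentum component of $w_\e$ is the sum of $v$ and of a gradient which tends to zero in the sense of distributions.
\end{lem}

By scaling, the norm of $W_\app$ in $L^2_{T/\e^2}\X$ is bounded by a constant $K_0$. Fix $\delta_1>0$ so small that the bound $\|W\|_\X+\|\nabla W\|_\X\leq\delta_1$ keeps $\bar U+W$ in a compact subset of $\cU$, and implies~\eqref{cubic}, \eqref{equiv} and $\|Y\|_{W^{1,\infty}}\leq\delta_0$. Let $T_1$ be the supremum of the times $t<\min(T^\e-t_\e,T/\e^2)$ such that
\begin{equation}\label{boot}
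\|W\|_{L^\infty_t\X}+\|\nabla W\|_{L^\infty_t\X}\leq\delta_1\qquad\mbox{and}\qquad\|W\|_{L^2_t\X}\leq K_0+1\,.
\end{equation}
Lemma~\ref{lemlayer} gives
$$
\|W(0)\|_\X+\|\nabla W(0)\|_\X+\|\nabla^2W(0)\|_{H^1}\to0\,,
$$
so $T_1>0$ for small $\e$. In what follows $t<T_1$, and $o(1)$ denotes a quantity which tends to zero with $\e$, uniformly in $t$.

\smallskip

We first show that all the subcritical norms of $W$ are small. By Lemma~\ref{lemhigh}, \eqref{boot} and~\eqref{equiv},
$$
\|\nabla^3W\|_{L^\infty_tL^2}+\|\nabla^3W\|_{L^2_tL^2}=o(1)\,.
$$
As $d\leq3$, the functions $|\xi|^{-2}$ and $|\xi|^{-3}$ are square integrable on $\{|\xi|>\delta\}$. So for each fixed $\delta\in(0,1]$ and for $r\in\{2,\infty\}$,
\begin{equation}\label{high}
\|{\bf 1}_{|D|>\delta}W\|_{L^r_t\X}+\|{\bf 1}_{|D|>\delta}\nabla W\|_{L^r_t\X}=o(1)\,.
\end{equation}
On the other hand~\eqref{boot} gives $\|{\bf 1}_{|D|\leq\delta}\nabla W\|_{L^r_t\X}\leq C\delta$. In particular $\cN$ is bounded in $L^1_t\X$, by~\eqref{cubic}. Duhamel's formula and~\eqref{L1} then yield
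$$
\|{\bf 1}_{|D|\leq\delta}W\|_{L^\infty_t\X}\leq C\|W(0)\|_\X+C\delta\|\cN\|_{L^1_t\X}\leq o(1)+C\delta\,.
$$
Since $\delta$ is arbitrary,
\begin{equation}\label{sub}
\|W\|_{L^\infty_t\X}+\|\nabla W\|_{L^\infty_t\X}+\|\nabla W\|_{L^2_t\X}=o(1)\,,
\end{equation}
and therefore $\|\cN^j-Q^j(W,W)\|_{L^1_t\X}=o(1)$.

\smallskip

We turn to the critical norm. We use~\eqref{high} with $\delta=1$ for the high frequencies. For the low frequencies we use Duhamel's formula, along with Lemma~\ref{lemlayer}, \eqref{L2} and~\eqref{L3}. This gives
$$
\big\|W-S(\cdot)[\e M(\e\,\cdot)]-\cJ(W,W)\big\|_{L^2_t\X}=o(1)\,.
$$
By Lemma~\ref{lemapp} and~\eqref{L3}, the difference $R:=W-W_\app$ thus satisfies
$$
\|R\|_{L^2_t\X}\leq o(1)+\int_0^tb(s)\|R(s)\|_\X\,ds\,,\qquad b:=C\big(\|W\|_\X+\|W_\app\|_\X\big)\,,
$$
and $\|b\|_{L^2(0,T_1)}\leq K_1:=C(2K_0+1)$. Cut $[0,T_1)$ into at most $1+4K_1^2$ intervals $[s_n,s_{n+1})$, on each of which the $L^2$ norm of $b$ is at most $1/2$. Then
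$$
\|R\|_{L^2_{s_{n+1}}\X}\leq o(1)+K_1\|R\|_{L^2_{s_n}\X}+\frac12\|R\|_{L^2_{s_{n+1}}\X}\,,
$$
and by induction
\begin{equation}\label{Rsmall}
\|R\|_{L^2_{T_1}\X}=o(1)\,.
\end{equation}
In view of~\eqref{sub} and~\eqref{Rsmall}, both inequalities in~\eqref{boot} are improved when $\e$ is small. Hence $T_1=\min(T^\e-t_\e,T/\e^2)$. On $[0,T_1)$ the norm $\|\nabla^2Y\|_{H^1}$ is bounded, and~\eqref{prim} gives $\frac d{dt}\|Y\|^2\leq C\|Y\|^2+C\|\nabla^2Y\|^2$. So $\|Y\|_{H^3}$ is bounded on bounded subsets of $[0,T_1)$, and the local theory implies $T_1=T/\e^2$.

If $T_*=\infty$, this proves (i); the limit~\eqref{stream} follows from~\eqref{Rsmall} because $\PP$ is bounded on $\X$. If $T_*<\infty$, then $\e^{-1}m^\e(t_\e+\tau/\e^2,X/\e)$ converges to $v$ in the sense of distributions on $(0,T)\times\R^d$. It follows that
$$
\liminf_{\e\to0}\int_0^{T^\e}\|m^\e\|_{L^\infty}^2\,dt\geq\int_0^T\|v\|^2_{L^\infty}\,d\tau\,.
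$$
The right-hand side tends to infinity as $T\to T_*$, since otherwise the inequality $\frac d{d\tau}\|\nabla v\|^2\leq C\|v\|^2_{L^\infty}\|\nabla v\|^2$ would allow one to continue $v$. Theorem~\ref{main} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
We check that $T_*=\infty$. In case (a) this is the classical global regularity of (NS) in two dimensions, and in case (b) one has $v_0=0$. For the data~\eqref{simple} one has $\Sigma=\Sigma_*\circ\alpha$, where $\Sigma_*$ is smooth on $[0,1]$ by Paragraph~\ref{parcorr}. In case (c) the velocity of the planar flows remains vertical, so $\dive\Sigma$ is vertical and invariant under rotations about the axis. Then $v_0$ is axisymmetric without swirl, and such data in $H^2(\R^3)$ generate global smooth solutions~\cite{lmnp}. In case (d) one has $\|v_0\|_{L^3}\leq C\|\nabla\alpha\|_{L^3}$, and small data in $L^3(\R^3)$ generate global smooth solutions~\cite{kato}.
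\end{proof}

\subsection{Proof of Lemma~\ref{lemhigh}}\label{parhigh}

We use the energy method of~\cite{mn}, restricted to derivatives of order two and three. Write~\eqref{prim} as
$$
\partial_ta+\dive u=f_1\,,\quad\partial_tu+\nabla(a+\vartheta)-\mathcal Lu=f_2\,,\quad c_v\partial_t\vartheta+\dive u-\kappa\Delta\vartheta=f_3\,.
$$
Here $f_1=-\dive(au)$, and each $f_i$ is a sum of terms of the form
$$
h(Y)\nabla Y\,,\qquad h(Y)\nabla^2(u,\vartheta)\,,\qquad\tilde h(Y)\nabla Y\,\nabla Y\,,
$$
with $h$, $\tilde h$ smooth and $h(0)=0$. Let $\mathcal D:=\|\nabla^3Y\|^2+\|\nabla^4(u,\vartheta)\|^2$. We claim that
\begin{equation}\label{f}
\|\nabla f\|\leq C\|Y\|_{L^\infty}\|\nabla^2Y\|+C\delta_0\mathcal D^\frac12\,,\qquad\|\nabla^2f\|\leq C\delta_0\mathcal D^\frac12\,.
\end{equation}
The terms in which $h$ is not differentiated are handled by $|h(Y)|\leq C|Y|$. The others are products of at least two derivatives of $Y$, and~\eqref{moser} applies when their total order is two or three. A product of total order four either contains a factor $\nabla Y$, which we bound by $\delta_0$, or is $\nabla^2Y\,\nabla^2Y$, for which $\|\nabla^2Y\|_{L^4}^2\leq C\|\nabla Y\|_{L^\infty}\|\nabla^3Y\|$. This proves~\eqref{f}. The same bounds, after an integration by parts in the term $u\cdot\nabla\nabla^3a$, give
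$$
\big|(\nabla^3f_1\,|\,\nabla^3a)_{L^2}\big|\leq C\delta_0\mathcal D\,.
$$

Now set
$$
\mathcal E_0:=\sum_{n=2}^3\big(\|\nabla^na\|^2+\|\nabla^nu\|^2+c_v\|\nabla^n\vartheta\|^2\big)\,,\qquad\mathcal E_1:=(\nabla^2u\,|\,\nabla^2\nabla a)_{L^2}\,.
$$
In the derivative of $\mathcal E_0$ the linear terms of first order cancel. Integrating by parts once in the remaining source terms, we find
$$
\frac d{dt}\mathcal E_0+c\|\nabla^3(u,\vartheta)\|^2_{H^1}\leq C\big(\|\nabla f\|+\|\nabla^2f\|\big)\mathcal D^\frac12+C\delta_0\mathcal D\,.
$$
The first two equations give
$$
\frac d{dt}\mathcal E_1+\frac12\|\nabla^3a\|^2\leq C\|\nabla^3(u,\vartheta)\|^2_{H^1}+C\|\nabla^2f\|^2\,.
$$
Choose $\eta$ small, and then $\delta_0$ small. The quantity $\mathcal E:=\mathcal E_0+\eta\mathcal E_1$ is equivalent to $\|\nabla^2Y\|_{H^1}^2$, and by~\eqref{f}
$$
\frac d{dt}\mathcal E+c\mathcal D\leq C\|Y\|_{L^\infty}^2\mathcal E\,.
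$$
Gronwall's lemma ends the proof. \qed

\subsection{Proof of Lemma~\ref{lemapp}}\label{parapp}

We work in the variables $(\tau,X)=(\e^2t,\e x)$. The symbol of $S$ becomes
$$
S_\e(\tau,\xi)={\bf 1}_{\e|\xi|\leq1}\exp\Big(-\frac{i\tau}\e{\sf A}(\xi)-\tau{\sf B}(\xi)\Big)\,,\qquad|S_\e(\tau,\xi)|\leq Ce^{-c|\xi|^2\tau}\,,
$$
the bound coming from~\eqref{L1}. Let $\cJ_\e$ be defined like $\cJ$, with $S_\e$ in place of $S$. We must find $w_\e$ such that $w_\e-S_\e M-\cJ_\e(w_\e,w_\e)$ tends to zero in $L^2_T\X$.

\smallskip

\noindent{\it The linear part.} One computes
$$
\begin{aligned}
{\sf A}(\xi)(r,m,e)&=\big(\xi\cdot m\,,\ e\,\xi/c_v\,,\ (1+c_v)\,\xi\cdot m\big)\,,\\
{\sf B}(\xi)(r,m,e)&=\big(0\,,\ \mu|\xi|^2m+(\mu+\lambda)(\xi\cdot m)\xi\,,\ \kappa|\xi|^2(e/c_v-r)\big)\,.
\end{aligned}
$$
For $\xi\neq0$ the matrix ${\sf A}(\xi)$ is diagonalisable, with eigenvalues $\beta c_s|\xi|$, where $\beta\in\{0,\pm1\}$ and $c_s^2=1+1/c_v$. Its spectral projectors $\Pi_\beta$ are bounded uniformly in $\xi$, and
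$$
\Pi_0(r,m,e)=\Big(r-\frac e{1+c_v}\,,\ \PP m\,,\ 0\Big)\,.
$$
Let $S^\beta(\tau,\xi):=e^{-\tau\Pi_\beta{\sf B}\Pi_\beta}\Pi_\beta$. Fix $\xi\neq0$. For small $\e$, the matrix $e^{i\tau{\sf A}/\e}S_\e$ solves a linear differential equation whose coefficient $-e^{i\tau{\sf A}/\e}{\sf B}e^{-i\tau{\sf A}/\e}$ is bounded and converges weakly to $-\sum_\beta\Pi_\beta{\sf B}\Pi_\beta$. By Ascoli's theorem,
\begin{equation}\label{aver}
S_\e(\tau,\xi)-\sum_\beta e^{-i\beta c_s|\xi|\tau/\e}S^\beta(\tau,\xi)\to0\quad\mbox{locally uniformly in }\tau\,.
\end{equation}
In particular $|S^\beta(\tau,\xi)|\leq Ce^{-c|\xi|^2\tau}$.

\smallskip

\noindent{\it The slow part.} Write $\Pi_0M=(\varrho_0,v_0,0)$, where $\varrho_0\in C_c^\infty$. Let $\varrho$ solve
$$
\partial_\tau\varrho+v\cdot\nabla\varrho-\frac\kappa{1+c_v}\Delta\varrho=0\,,\qquad\varrho_{|\tau=0}=\varrho_0\,,
$$
and set $w^0:=(\varrho,v,0)$. The fluxes are $m$, $m\otimes m/\rho+(P-1)\,{\rm Id}$ and $(E+P)m/\rho$, with $c_vP=E-|m|^2/(2\rho)$. Hence
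$$
Q(w^0,w^0)=\Big(0\,,\ v\otimes v-\frac{|v|^2}{2c_v}{\rm Id}\,,\ -(1+c_v)\varrho v\Big)\,.
$$
It follows that
$$
\Pi_0\partial_jQ^j(w^0,w^0)=\big(v\cdot\nabla\varrho,\PP\dive(v\otimes v),0\big)\,,\quad\Pi_0{\sf B}(D)w^0=-\Big(\frac{\kappa\Delta\varrho}{1+c_v},\mu\Delta v,0\Big)\,.
$$
The equations on $\varrho$ and $v$ therefore mean that
\begin{equation}\label{slow}
w^0=S^0M+\cJ^0(w^0,w^0)\,,
\end{equation}
where $\cJ^0$ is defined like $\cJ$, with $S^0$ in place of $S$.

Let us check that $w^0\in L^2_T\X$. Only the case $T=\infty$ needs an argument. For $f=v$ and $f=\varrho$, the energy identity gives $\nabla f\in L^2(\R^+;L^2)$, and
\begin{equation}\label{H1}
\frac d{d\tau}\|\nabla f\|^2+c\|\nabla^2f\|^2\leq C\|v\|_{L^\infty}^2\|\nabla f\|^2\,.
\end{equation}
If $d=3$, then $\|f\|_\X\leq C\|\nabla f\|_{H^1}$. At some time the product $\|v\|\,\|\nabla v\|$ is as small as we wish, and from then on the small data theory gives $\nabla^2v\in L^2L^2$. This settles the case of $v$, and~\eqref{H1} then settles that of $\varrho$.

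If $d=2$, then $\|f\|_\X^2\leq C\|f\|\,\|\nabla^2f\|$. Moreover $\|f(\tau)\|\leq C(1+\tau)^{-1/2}$. For $\varrho$ this follows from Nash's inequality. For $v$ it holds for the heat flow of $v_0$, because $\widehat v_0$ is bounded, and by~\cite{wi} the solution of (NS) inherits this rate. It is thus enough to know that $\int_0^\infty(1+\tau)\|\nabla^2f\|^2\,d\tau$ is finite. This follows on multiplying~\eqref{H1} by $1+\tau$: first for $f=v$, where the right-hand side may be replaced by zero, and then for $f=\varrho$.

\smallskip

\noindent{\it The interactions.} Define $w^{\pm1}:=S^{\pm1}M$ and
$$
w_\e:=\sum_\beta w^\beta_\e\,,\qquad w_\e^\beta:=e^{-i\beta c_s|D|\tau/\e}w^\beta\,.
$$
The function $e^{-c|\xi|^2\tau}|\widehat M(\xi)|$ belongs to $L^2_\tau L^1_\xi$, because $\widehat M/|\xi|$ is integrable. So $(w_\e)$ is bounded in $L^2_T\X$, and by~\eqref{aver} and dominated convergence
\begin{equation}\label{lin}
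S_\e M-S^0M-w_\e^{1}-w_\e^{-1}\to0\quad\mbox{in }L^2_T\X\,.
\end{equation}
The momentum components of $w_\e^{\pm1}$ are gradients, and they tend to zero in the sense of distributions by the Riemann-Lebesgue lemma.

Fix $\beta'$ and $\beta''$, and let $H:=|\widehat w^{\beta'}|*|\widehat w^{\beta''}|$, which is integrable on $(0,T)\times\R^d$. The Fourier transform of $\cJ_\e(w_\e^{\beta'},w_\e^{\beta''})$ is dominated by
$$
C\int_0^\tau|\xi|e^{-c|\xi|^2(\tau-s)}H(s,\xi)\,ds\,,
$$
and this function lies in $L^2_\tau L^1_\xi$ by Minkowski's inequality. It suffices therefore to find the limit for fixed $\tau$ and fixed $\xi\neq0$ such that $H(\cdot,\xi)$ is integrable. By~\eqref{aver}, up to an error which tends to zero, we obtain a sum over $\beta$ of terms
$$
e^{-i\beta c_s|\xi|\tau/\e}\int_{\R^d}\int_0^\tau e^{ic_ss\omega(\eta)/\e}G_\beta(s,\eta)\,ds\,d\eta\,,\quad\omega(\eta):=\beta|\xi|-\beta'|\eta|-\beta''|\xi-\eta|\,,
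$$
where $G_\beta$ is integrable and independent of $\e$. The function $\omega$ is analytic on the connected set $\R^d\setminus\{0,\xi\}$, and it vanishes identically only if $\beta=\beta'=\beta''=0$. In all other cases $\omega\neq0$ almost everywhere, and the term tends to zero by the Riemann-Lebesgue lemma. We conclude that
$$
\cJ_\e(w_\e,w_\e)\to\cJ^0(w^0,w^0)\quad\mbox{in }L^2_T\X\,.
$$
Together with~\eqref{slow} and~\eqref{lin}, this proves Lemma~\ref{lemapp}. \qed

\section{Proof of Lemma~\ref{lemlayer}}\label{seclayer}

We say that a function $G(t,y,X)$ \emph{decays} if for every $s$ there are positive constants $C$ and $c$, depending on $s$, such that $\|G(t,\cdot,X)\|_{H^s(\T)}\leq Ce^{-ct}$ for all $t\geq0$ and all $X$.

\subsection{Estimates on the planar flows}

\begin{prop}\label{prop1D}
The solutions of ${\rm(1D)}_X$ are global, they take their values in a fixed compact subset of $\cU$, and $V-\bar U$ decays.
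\end{prop}

The methods are those of~\cite{ks} and~\cite{ka}. We give the proof because we need periodic solutions, transverse velocities and uniformity in $X$.

\begin{proof}
If $X\notin K$ then $V=\bar U$, so let $X\in K$. After a rotation, $k$ points in the first coordinate direction. We write $u=(u_1,u')$, $q=1/\rho$ and $\nu=2\mu+\lambda>0$. In the Lagrangian mass coordinate $z$, which has period $1/|k|$, the system reads
\begin{equation}\label{lag}
\begin{gathered}
q_t=\partial_zu_1\,,\qquad\partial_tu_1=\sigma_z\,,\qquad u'_t=(\mu u'_z/q)_z\,,\\
c_v\theta_t=(\kappa\theta_z/q)_z+\sigma\,\partial_zu_1+\mu|u'_z|^2/q\,,\qquad\sigma:=(\nu\,\partial_zu_1-\theta)/q\,.
\end{gathered}
\end{equation}
In this proof a bar denotes the mean in $z$, and $e:=c_v\theta+|u|^2/2$. The condition $\langle V_0\rangle=\bar U$ and the conservation laws give $\bar q=1$, $\bar u=0$ and $\bar e=c_v$. We derive a priori bounds. Their constants are uniform in $X$, because the data are uniformly smooth and the period is bounded above and below.

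\smallskip

\noindent{\it Entropy.} We have
$$
\frac d{dt}\int(\log q+c_v\log\theta)\,dz=\cV:=\int\Big(\frac{\nu(\partial_zu_1)^2+\mu|u_z'|^2}{q\theta}+\frac{\kappa\theta_z^2}{q\theta^2}\Big)dz\,.
$$
By Jensen's inequality $\overline{\log q}\leq0$ and $\overline{\log\theta}\leq\log\bar\theta\leq0$. Hence $\int\cV\,dt\leq C$ and $c\leq\bar\theta\leq1$. Estimating the oscillations of $\log\theta$, $\sqrt\theta$ and $u$ by the Cauchy-Schwarz inequality, we get
\begin{equation}\label{osc}
c\exp(-C\sqrt\cV)\leq\theta\leq C(1+\cV\max q)\,,\qquad\|u\|^2_{L^\infty}\leq C\cV\max q\,.
\end{equation}

\smallskip

\noindent{\it Bounds on the density.} Let $\Phi$ be the primitive of $u_1$ with zero mean. Set $\Psi:=\Phi-\overline{q\Phi}$ and $\varpi(t):=\overline{u_1^2+\theta}$, so that $|\Psi|\leq C$ and $c\leq\varpi\leq C$. From $\Phi_t=\sigma-\bar\sigma$ and $\frac d{dt}\overline{q\Phi}=-\varpi-\bar\sigma$ we obtain $\Psi_t=\sigma+\varpi$. Thus $\zeta:=q\exp(-\Psi/\nu)$ solves
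$$
\nu\zeta_t+\varpi\zeta=\theta\exp(-\Psi/\nu)\,.
$$
By~\eqref{osc} it follows that $\max q(t)\leq C+C\int_0^t\cV\max q\,ds$, so $q\leq C$. The same equation gives $\zeta\geq c$ for $t\leq1$, and for $t\geq1$
$$
\zeta(t)\geq c\int_{t-1}^t\exp(-C\sqrt\cV)\,ds\geq c
$$
by Jensen's inequality. Therefore $c\leq q\leq C$.

\smallskip

\noindent{\it Bounds in $H^1$.} The energy equation is
$$
e_t=\partial_z\big((\kappa\theta_z+\nu u_1\partial_zu_1+\mu u'\cdot u'_z-\theta u_1)/q\big)\,.
$$
With $J:=\int\big(u_1^2(\partial_zu_1)^2+|u'|^2|u'_z|^2\big)dz$, we find
$$
\frac d{dt}\|e\|^2+c\|\theta_z\|^2\leq CJ+C\|\theta u_1\|^2\,,\qquad\frac d{dt}\int(u_1^4+|u'|^4)\,dz+cJ\leq C\|\theta u_1\|^2\,.
$$
Since $\|\theta u_1\|^2\leq C\cV\|e\|^2$, Gronwall's lemma bounds $\theta$ in $L^\infty L^2$ and $\theta_z$ in $L^2L^2$.

Next, $h:=\nu q_z/q-u_1$ satisfies $h_t=\theta_z/q-\theta(h+u_1)/(\nu q)$. Hence
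$$
\frac d{dt}\|h\|^2+c\int\theta h^2\,dz\leq C\int\Big(\frac{\theta_z^2}\theta+\theta u_1^2\Big)dz\leq C\big(\cV+\|\theta_z\|^2\big)\,.
$$
As~\eqref{osc} implies $\theta\geq c-C\cV$, the function $q_z$ is bounded in $L^\infty L^2\cap L^2L^2$. Using $\|\theta\|_{L^\infty}\leq C(1+\|\theta_z\|)$, we deduce that $(\theta/q)_z$ is bounded in $L^2L^2$.

We now multiply the velocity equations by $u$ and by $u_{zz}$. With Poincar\'e's inequality and the bound $\|q_zf_z\|^2\leq C\|f_z\|\,\|f_{zz}\|$, this bounds $u$ in $L^\infty H^1\cap L^2H^2$. The source term in the temperature equation has $L^2$ norm at most $C(\|\theta\|+\|u_z\|)\|u_z\|_{L^\infty}$, which is square integrable in time. Multiplying that equation by $\theta_{zz}$ then bounds $\theta_z$ in $L^\infty L^2\cap L^2H^1$.

Set $Z:=(q-1,u,\theta-1)$ and recall that $2c_v(1-\bar\theta)=\overline{|u|^2}$. We have shown that $Z$ is bounded and that
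$$
g:=\|Z\|_{L^\infty}^2+\|(u_z,\theta_z)\|_{L^\infty}^2+\|u_z\|^4_{L^\infty}\qquad\mbox{satisfies}\qquad\int g\,dt\leq C\,.
$$

\smallskip

\noindent{\it Exponential decay.} Let $s\geq2$. Write $\sigma=\nu\,\partial_zu_1/q+q-\theta-1+N_1$, and write the source in the temperature equation as $-\partial_zu_1+N_2$, where
$$
N_1=\frac{(\theta-q)(q-1)}q\,,\qquad N_2=\frac{(q-\theta)\,\partial_zu_1+\nu(\partial_zu_1)^2+\mu|u_z'|^2}q\,\cdotp
$$
The product estimates and Poincar\'e's inequality give
$$
\|\partial_z^sN_1\|^2+\|\partial_z^{s-1}N_2\|^2\leq Cg\|\partial_z^sZ\|^2\,.
$$
For $f\in\{u,\theta\}$ and $1\leq j\leq s$, the Gagliardo-Nirenberg inequality yields
$$
\|\partial_z^j(1/q)\,\partial_z^{s-j}f_z\|\leq C\big(\|f_z\|_{L^\infty}\|\partial_z^sq\|\big)^{\frac js}\|\partial_z^{s+1}f\|^{1-\frac js}\,.
$$
So for any $\delta>0$, the commutator $[\partial_z^s,1/q]f_z$ has norm at most $\delta\|\partial_z^{s+1}f\|+C_\delta\sqrt g\,\|\partial_z^sZ\|$. The linear terms of first order cancel in the energy estimate, and we obtain
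$$
\begin{aligned}
\frac d{dt}\big(\|\partial_z^sq\|^2+\|\partial_z^su\|^2+c_v\|\partial_z^s\theta\|^2\big)+c\|\partial_z^{s+1}(u,\theta)\|^2&\leq Cg\|\partial_z^sZ\|^2\,,\\
-\frac d{dt}\int\partial_z^{s-1}u_1\,\partial_z^sq\,dz+\frac12\|\partial_z^sq\|^2-C\|\partial_z^{s+1}(u,\theta)\|^2&\leq Cg\|\partial_z^sZ\|^2\,.
\end{aligned}
$$
Adding a small multiple of the second line to the first produces a functional $\mathcal E_s$, equivalent to $\|\partial_z^sZ\|^2$, with $\mathcal E_s'+c\mathcal E_s\leq Cg\mathcal E_s$. Hence $\|Z(t)\|_{H^s}\leq Ce^{-ct}$.

Finally, $c_v\theta_t-(\kappa\theta_z/q)_z\geq-\theta^2/(4\nu q)\geq-C\theta$, so $\theta\geq ce^{-Ct}$ by the maximum principle. The solution is therefore global, and since $\theta$ tends to~1 uniformly it has a positive lower bound. The change of variables $z\mapsto y$ and its inverse have bounded derivatives of all orders, which gives the proposition.
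\end{proof}

\subsection{Estimates on the correctors}\label{parcorr}

Let $\cM$ be the linearisation of ${\rm(1D)}_X$ at $V$. It has the form $\cM Z=\partial_tZ+\partial_y(\mathcal AZ-\mathcal B\partial_yZ)$, where $\mathcal A-{\sf A}(k)$ and $\mathcal B-{\sf B}(k)$ decay.

\begin{prop}\label{proplin}
Let $\cM Z=G$, with $X\in K$. For every $s$, uniformly in $t$ and $X$,
\begin{equation}\label{linbound}
\|Z(t)\|_{H^s}\leq C\Big(\|Z(0)\|_{H^s}+\int_0^t\|G\|_{H^s}\,dt'\Big)\,.
\end{equation}
If moreover $Z(0)$ is smooth in $(y,X)$ and $G$ decays, then $Z-\langle Z(0)\rangle-\int_0^\infty\langle G\rangle\,dt$ decays.
\end{prop}

\begin{proof}
The function $\dot Y=(\dot a,\dot u,\dot\vartheta):=dY(V)Z$ solves the linearisation of~\eqref{prim} at $V$, with $\nabla=k\partial_y$ and with a source bounded in $H^s$ by $C\|G\|_{H^s}$. Its left-hand sides are
$$
\begin{aligned}
&\partial_t\dot a+u_V\cdot\nabla\dot a+\dive\dot u+\ell_1(\dot Y,\nabla\dot u)\,,\\
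&\partial_t\dot u+\nabla(\dot a+\dot\vartheta)-\rho_V^{-1}\mathcal L\dot u+\ell_2(\dot Y,\nabla\dot Y)\,,\\
&c_v\partial_t\dot\vartheta+\dive\dot u-\kappa\rho_V^{-1}\Delta\dot\vartheta+\ell_3(\dot Y,\nabla\dot Y)\,,
\end{aligned}
$$
where the $\ell_i$ are linear with decaying coefficients. The functions $u_V$ and $\partial_y\rho_V$ also decay. Let $\mathcal E:=\|\dot a\|_{H^s}^2+\|\dot u\|_{H^s}^2+c_v\|\dot\vartheta\|_{H^s}^2$. We integrate by parts in the transport term, in the second order terms, and in the terms of $\ell_2$ and $\ell_3$ which contain $\partial_y^{s+1}\dot a$. This gives
$$
\mathcal E'+c\|\partial_y(\dot u,\dot\vartheta)\|_{H^s}^2\leq Ce^{-ct}\mathcal E+C\|G\|_{H^s}\mathcal E^\frac12\,,
$$
and~\eqref{linbound} follows.

If $G$ decays, then $Z$ is bounded in every $H^s$. Hence $\partial_tZ+{\sf A}(k)\partial_yZ-{\sf B}(k)\partial_y^2Z$ decays. Applying~\eqref{L1} with $\xi=2\pi nk$, $n\in\Z\setminus\{0\}$, we find that $Z-\langle Z\rangle$ decays. It remains to note that $\frac d{dt}\langle Z\rangle=\langle G\rangle$.
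\end{proof}

The solution $V$ depends smoothly on $X$. For a multi-index $\gamma\neq0$, the derivative $\partial_X^\gamma V$ has zero mean and solves $\cM\partial_X^\gamma V=\partial_yG_\gamma$. Each term of $G_\gamma$ contains a factor $F^j(V)$, or $\partial_yV$, or an $X$-derivative of $V$ or $\partial_yV$ of positive order less than $|\gamma|$. By induction and Proposition~\ref{proplin}, all the functions $\partial_X^\gamma(V-\bar U)$ decay.

\medskip

Given an integer $N\geq2$, we look for an approximate solution
$$
U_\app(t,x):=\Big(V+\sum_{n=1}^N\e^nV_n\Big)\Big(t,\frac{\phi(\e x)}\e\,,\e x\Big)\,.
$$
On such profiles $\partial_j$ acts as $k_j\partial_y+\e\partial_{X_j}$. We insert $U_\app$ in~\eqref{cons} and expand in powers of $\e$. The term of order zero vanishes by ${\rm(1D)}_X$. The term of order $n$ vanishes if $\cM V_n=G_n$, where $G_n$ is a polynomial in $V_1,\dots,V_{n-1}$ and their derivatives in $(y,X)$. Its coefficients are smooth functions of $k$, $V$ and their derivatives. In particular
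$$
G_1=-\partial_{X_j}\mathcal F^j+\partial_y\big(k_jB^{jl}(V)\partial_{X_l}V\big)\,,\qquad\mathcal F^j:=F^j(V)-k_lB^{jl}(V)\partial_yV\,.
$$
We solve these equations with $V_1=M_0$ and $V_n=0$ for $n\geq2$ at $t=0$, so that $U_\app(0)=U_0^\e$. The correctors vanish for $X\notin K$. By~\eqref{linbound}, and induction on $n$ and on the number of derivatives in $X$, they grow at most polynomially in $t$, and so do all their derivatives in $(y,X)$.

Since $G_1$ decays, Proposition~\ref{proplin} shows that $V_1-M$ decays, where
$$
M:=M_0-\partial_{X_j}\int_0^\infty\langle\mathcal F^j\rangle\,dt\ \in\ C_c^\infty(\R^d;\R^{d+2})\,.
$$
The viscous stress of $V$ is a derivative in $y$, so it has zero mean. The momentum component of $\langle\mathcal F\rangle$ is therefore $\langle\rho_Vu_V\otimes u_V\rangle$ plus a multiple of the identity. Hence $\PP M^m=v_0$, by~\eqref{defv0}.

\subsection{End of the proof of Lemma~\ref{lemlayer}}

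We choose $A$, independently of $N$, so that at time $t_\e=A|\log\e|$ the following are $O(\e^2)$: the derivatives of $V-\bar U$ in $(y,X)$ of order at most three, and the derivatives of $V_1-M$ in $y$ of order at most three. Each derivative in $X$ brings a factor $\e$, and the correctors and their derivatives are bounded by powers of $|\log\e|$ on $[0,t_\e]$. All the functions involved are supported in $\e^{-1}K$. Consequently
\begin{equation}\label{final}
\big\|U_\app(t_\e)-\bar U-\e M(\e\,\cdot)\big\|_{H^3}\leq C_N\,\e^{2-\frac d2}|\log\e|^{C_N}\to0\,.
\end{equation}

Let $\e$ be small, depending on $N$. On $[0,t_\e]$ the function $U_\app$ then takes its values in a compact subset of $\cU$ and is bounded in $W^{4,\infty}$, and neither the set nor the bound depends on $N$. Also $\|U_\app-\bar U\|_{L^\infty}\leq C(e^{-ct}+\e)$. By Taylor's formula, $U_\app$ solves~\eqref{cons} up to an error whose $H^3$ norm is at most
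$$
C_N\,\e^{N+1-\frac d2}|\log\e|^{C_N}\leq\e^{N-1}\,.
$$

Let $R=(R^a,R^u,R^\vartheta):=Y(U^\e)-Y(U_\app)$, which vanishes at $t=0$. By~\eqref{prim},
$$
\partial_tR^a+u\cdot\nabla R^a=g_1\,,\quad\partial_tR^u-\rho^{-1}\mathcal LR^u=g_2\,,\quad c_v\partial_tR^\vartheta-\kappa\rho^{-1}\Delta R^\vartheta=g_3\,,
$$
where $\rho$ and $u$ are those of $U^\e$. Suppose that $\|R\|_{H^3}\leq\delta_2$, a small constant independent of $N$. Then $U^\e$ stays in a fixed compact subset of $\cU$, and $u$ and $\rho^{-1}$ are bounded in $W^{3,\infty}+H^3$. As $H^2$ and $H^3$ are algebras,
$$
\begin{aligned}
\|g_1\|_{H^3}&\leq C\big(\|R\|_{H^3}+\|\nabla R^u\|_{H^3}+\e^{N-1}\big)\,,\\
\|(g_2,g_3)\|_{H^2}&\leq C\big(\|R\|_{H^3}+\e^{N-1}\big)\,.
\end{aligned}
$$
We add the $H^3$ estimates for the transport equation and for the two parabolic equations. The dissipation absorbs the term $\|\nabla R^u\|_{H^3}$, and
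$$
\frac d{dt}\|R\|_{H^3}^2\leq C_*\big(\|R\|_{H^3}^2+\e^{2N-2}\big)\,,
$$
with $C_*$ independent of $N$. Thus $\|R(t)\|_{H^3}^2\leq\e^{2N-2-C_*A}$, as long as $t\leq t_\e$ and $\|R\|_{H^3}\leq\delta_2$.

We now fix $N\geq2+C_*A/2$. A continuity argument shows that for small $\e$ one has $T^\e>t_\e$ and $\|R\|_{H^3}\leq\e$ on $[0,t_\e]$. Hence $\|U^\e-U_\app\|_{H^3}\leq C\e$ on that interval. With~\eqref{final}, Lemma~\ref{lemlayer} is proved. \qed

\appendix

\section{Some technical tools}

\subsection{Local theory and product estimates}

We use the following classical facts~\cite{mn,ka}, on $\R^d$ or for periodic planar flows. Let $s\geq3$ be an integer and let $Y_0\in H^s$, with $\rho_0$ and $\theta_0$ bounded away from zero. Then~\eqref{prim} has a unique local solution with $Y\in C([0,t];H^s)$ and $\nabla(u,\vartheta)\in L^2(0,t;H^s)$. It can be continued, with the same regularity, as long as $\|Y\|_{H^3}$ is bounded and $\rho$, $\theta$ stay away from zero. Smooth solutions depend smoothly on parameters in the data and in the coefficients.

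The Gagliardo-Nirenberg inequality
$$
\|\nabla^jf\|_{L^{2n/j}}\leq C\|f\|_{L^\infty}^{1-\frac jn}\|\nabla^nf\|^{\frac jn}\,,\qquad1\leq j\leq n\,,
$$
implies that if $j_1,\dots,j_r\geq1$ and $j_1+\dots+j_r=n$, then
\begin{equation}\label{moser}
\|\nabla^{j_1}f\cdots\nabla^{j_r}f\|\leq C\|f\|_{L^\infty}^{r-1}\|\nabla^nf\|\,.
\end{equation}
The map $W=U-\bar U\mapsto Y(U)$ is a diffeomorphism near zero. So if $\|W\|_{L^\infty}$ is small, then
\begin{equation}\label{equiv}
c\|\nabla^nW\|\leq\|\nabla^nY\|\leq C\|\nabla^nW\|\,,\qquad0\leq n\leq3\,.
\end{equation}

\subsection{The linearised semigroup}

The following bound is due to S. Kawashima~\cite{ka}:
\begin{equation}\label{L1}
|e^{tL(\xi)}|\leq C\exp\Big(-\frac{c|\xi|^2t}{1+|\xi|^2}\Big)\,.
\end{equation}
It is obtained by differentiating, along the linearisation of~\eqref{prim} at zero, the quantity
$$
|\widehat a|^2+|\widehat u|^2+c_v|\widehat\vartheta|^2+\frac\eta{1+|\xi|^2}\,{\rm Re}\big(i\widehat a\,\xi\cdot\overline{\widehat u}\big)
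$$
with $\eta$ small. It has two consequences. The first is
\begin{equation}\label{L2}
\|S(\cdot)f\|_{L^2(\R^+;\X)}^2\leq C\iint_{|\xi|,|\xi'|\leq1}\frac{|\widehat f(\xi)|\,|\widehat f(\xi')|}{|\xi|^2+|\xi'|^2}\,d\xi\,d\xi'\leq C\|f\|^2\,.
\end{equation}
The last step is Schur's test with the weight $|\xi|^{-1}$, which applies because for $d\in\{2,3\}$
$$
\int_{|\xi'|\leq1}\frac{d\xi'}{|\xi'|\,(|\xi|^2+|\xi'|^2)}\leq\frac C{|\xi|}\,\cdotp
$$
The second is that for all $T\in(0,\infty]$,
\begin{equation}\label{L3}
\Big\|\int_0^tS(t-s)\,\partial_jG(s)\,ds\Big\|_{L^2_T\X}\leq C\|G\|_{L^1_T\X}\,.
\end{equation}
It follows from Minkowski's inequality, since the norm of $t\mapsto|\xi|e^{-c|\xi|^2t}$ in $L^2(\R^+)$ does not depend on $\xi\neq0$.

\begin{thebibliography}{99}

\bibitem{bp} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D, {\it J. Funct. Anal.} {\bf 255} (2008).

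\bibitem{cg} J.-Y. Chemin and I. Gallagher, Large, global solutions to the Navier-Stokes equations, slowly varying in one direction, {\it Trans. Amer. Math. Soc.} {\bf 362} (2010).

\bibitem{d01} R. Danchin, Global existence in critical spaces for flows of compressible viscous and heat-conductive gases, {\it Arch. Ration. Mech. Anal.} {\bf 160} (2001).

\bibitem{d02} R. Danchin, Zero Mach number limit in critical spaces for compressible Navier-Stokes equations, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 35} (2002).

\bibitem{dh} R. Danchin and L. He, The incompressible limit in $L^p$ type critical spaces, arXiv:1409.7323.

\bibitem{fu} M. Fujii, Low Mach number limit of the global solution to the compressible Navier-Stokes system for large data in the critical Besov space, arXiv:2210.08743.

\bibitem{hhw} L. He, J. Huang and C. Wang, Stability of large solutions for full compressible Navier-Stokes equations in the whole spaces, arXiv:2001.00834.

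\bibitem{hl} X. Huang and J. Li, Global classical and weak solutions to the three-dimensional full compressible Navier-Stokes system with vacuum and large oscillations, arXiv:1107.4655.

\bibitem{kato} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions, {\it Math. Z.} {\bf 187} (1984).

\bibitem{ka} S. Kawashima, {\it Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, Thesis, Kyoto University, 1983.

\bibitem{ks} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, {\it J. Appl. Math. Mech.} {\bf 41} (1977).

\bibitem{ls} Q. Lei and X. Song, Global existence and large-time behavior of strong solutions to the two-dimensional full compressible Navier-Stokes equations with degenerate heat conductivity and large initial data, arXiv:2611.33110.

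\bibitem{ll} Z. Lei and F. Lin, Global mild solutions of Navier-Stokes equations, {\it Comm. Pure Appl. Math.} {\bf 64} (2011).

\bibitem{lmnp} S. Leonardi, J. M\'alek, J. Ne\v cas and M. Pokorn\'y, On axially symmetric flows in $\R^3$, {\it Z. Anal. Anwendungen} {\bf 18} (1999).

\bibitem{li} J. Lighthill, Acoustic streaming, {\it J. Sound Vibration} {\bf 61} (1978).

\bibitem{mn} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, {\it J. Math. Kyoto Univ.} {\bf 20} (1980).

\bibitem{mrrs} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, On the implosion of a compressible fluid II: singularity formation, {\it Ann. of Math.} {\bf 196} (2022).

\bibitem{sc} S. Schochet, Fast singular limits of hyperbolic PDEs, {\it J. Differential Equations} {\bf 114} (1994).

\bibitem{wz} H. Wen and C. Zhu, Global solutions to the three-dimensional full compressible Navier-Stokes equations with vacuum at infinity in some classes of large data, arXiv:1208.1199.

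\bibitem{wi} M. Wiegner, Decay results for weak solutions of the Navier-Stokes equations on $\R^n$, {\it J. London Math. Soc.} {\bf 35} (1987).

\bibitem{nish} {\it The 3D full compressible Navier-Stokes equations with vacuum: Nishida-Smoller type large solutions and long-time behavior}, preprint, arXiv:2612.30874.

\bibitem{scal} {\it A scaling-invariant condition for the three-dimensional full compressible Navier-Stokes equations with large oscillations}, preprint, arXiv:2612.43591.

\end{thebibliography}

\end{document}
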